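\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\ms}{\mathcal{MS}}
\newcommand{\Om}{\Omega}
\newcommand{\g}{\Gamma}
\newcommand{\po}{\partial\Omega}
\newcommand{\pdo}{\partial_{D}\Omega}
\newcommand{\p}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ds}{\,\mathrm{d}\mathcal{H}^1}
\newcommand{\db}{\bar\partial}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Minimality of triple points: a direct proof]{A direct proof of the second order
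minimality criterion for triple junctions of the Mumford-Shah functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cristoferi's theorem that strictly stable critical triple points
of the Mumford-Shah functional are isolated local minimizers. The argument covers Lipschitz
perturbations of the discontinuity set and gives a quadratic lower bound for the excess
of energy.
\end{abstract}

\maketitle

\section{Introduction}

The Mumford-Shah functional \cite{MS} is the basic model in which a bulk energy is balanced
against the size of an unknown discontinuity set. Its homogeneous version on a planar domain
$\Om$ is
\[
\ms(u,\g):=\int_{\Om\setminus\g}|\nabla u|^2\dx+\mathcal H^1(\g)\,,
\]
with $\g$ relatively closed in $\Om$ and $u\in H^1(\Om\setminus\g)$. The existence theory
goes back to De Giorgi, Carriero and Leaci \cite{DCL}. Mumford and Shah conjectured that an
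optimal set $\g$ consists of regular arcs, singular only at crack-tips and at \emph{triple
points}, where three arcs meet with equal angles. Proofs of the interior form of the
conjecture have been presented in the recent preprints \cite{Dea,OAI}.

Since $\ms$ is not convex, a critical pair need not be a minimizer, even locally. When $\g$ is
regular, Cagnetti, Mora and Morini \cite{CMM} proved that a positive second variation implies
minimality under $C^2$-small deformations of $\g$, and Bonacini and Morini \cite{BM} extended
the conclusion to competitors that are close in $L^1$. A different tool is the calibration
method of \cite{ABD}, with which Mora \cite{Mora} obtained minimality in a small neighborhood
of a triple junction. The second order criterion for triple points is due to Cristoferi
\cite[Theorem~5.1]{Cri}: if $(u,\g)$ is a strictly stable critical triple point, then
\[
\ms(u,\g)\leq\ms(v,\Phi(\g))
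\]
whenever the diffeomorphism $\Phi$ is $W^{2,\infty}$-close to the identity on $\g$ and $v$
has the prescribed boundary values, with equality only in the trivial case.

Our purpose is to give a simpler proof of this theorem. In \cite{Cri} the sets $\g$ and
$\Phi(\g)$ are joined by a path of configurations, along which the second derivative of the
energy is estimated. The path must stay $C^2$-close to $\g$, and its tangential velocity must
be controlled by the normal one. This calls for a delicate construction at the junction,
related to the one of Cicalese, Leonardi and Maggi \cite{CLM}. One also has to differentiate
the solution of a Neumann problem with respect to a domain with corners, and to prove that the
second variation is uniformly coercive along the path.

None of these steps is needed here, because we expand the energy only at the critical pair.
The proof has three parts. In Section~\ref{sec:exp} we pull a competitor back by a map
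$\id+X$ and expand the integrands pointwise. The Dirichlet integrand is, to second order, a
square plus a sum of Jacobians, and Stokes' formula produces the terms of the second variation.
The remainder is quadratic in norms of $H^1$ type, with a factor $\|DX\|_\infty$ in front. In
Section~\ref{sec:constr} we choose $X$ by parametrizing the three arcs of $\Phi(\g)$
\emph{with constant speed}. This gives in a few lines the estimate
\[
\|X\|_{H^1(\g)}\leq C\|X\cdot\nu\|_{H^1(\g)}\,,
\]
where $\nu$ is the normal to $\g$. In Section~\ref{sec:proof} we conclude by weak compactness.
Elliptic regularity is used only for the fixed function $u$. As second derivatives of $\Phi$
never appear, the result (Theorem~\ref{thm:main}) holds for $W^{1,\infty}$-small perturbations.
We use no result of \cite{Cri}, and we do not address minimality in $L^1$.

The ingredients have the following precedents. Expanding $\ms$ under $\id+X$, with an
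independent variation of the function, is the starting point of Deangelis
\cite[Lemma~3.2]{Dea}, who derives a necessary condition from it; for second inner variations
see also \cite[Lemma~A.4]{BMR}. The expression of the transformed Dirichlet integrand through
the Beltrami coefficient is classical in the theory of quasiconformal maps. Remainders of the
above kind are familiar from Fuglede's work \cite{Fug}, and constant speed parametrizations
from Hurwitz's proof of the isoperimetric inequality \cite{Hur}. That normal displacements
determine the displacement of a junction is standard for networks; see for instance \cite{PP},
where the tangential part is prescribed as a linear function of the normal one. Finally,
proving sufficiency by normalizing a sequence of violating variations is the indirect method
of Hestenes \cite{Hes}; see also \cite{GM}.


\section{Setting}

Throughout, $\Om\subset\R^2$ is a bounded Lipschitz domain and $\pdo$ is a relatively open
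subset of $\po$.

\begin{definition}\label{def:triple}
A pair $(u,\g)$ is a \emph{triple point} if
\begin{itemize}
\item $\g=\{x_0\}\cup\g^1\cup\g^2\cup\g^3$, where the $\g^j\subset\Om$ are disjoint simple open
arcs, of class $C^2$ up to their endpoints, which join $x_0\in\Om$ to three distinct points
$x_j\in\po\setminus\overline{\pdo}$;
\item $\po$ is of class $C^2$ near $x_1,x_2,x_3$, and $\Om\setminus\g$ has three components
$\Om^1,\Om^2,\Om^3$;
\item $u\in H^1(\Om\setminus\g)$ and
\begin{equation}\label{eq:u}
\int_{\Om}\nabla u\cdot\nabla z\dx=0\qquad
\text{for all $z\in H^1(\Om\setminus\g)$ vanishing on $\pdo$.}
\end{equation}
\end{itemize}
\end{definition}

We identify $\R^2$ with $\mathbb C$. On an oriented arc, a prime is the derivative with
respect to arclength, $\tau$ is the unit tangent, $\nu:=-i\tau$ is the normal, and the
curvature $H$ is defined by $\nu'=H\tau$. Each $\g^j$ is oriented from $x_0$ to $x_j$. We
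write $z^+$ for the trace of $z$ from the side into which $\nu$ points, and $z^-$ for the
other trace. Boundaries of domains are oriented so that $\nu$ is the outer normal; for $\po$
we also write $\nu_{\po}$ and $H_{\po}$. Sobolev norms on $\g$ are computed arc by arc.

\begin{definition}\label{def:crit}
A triple point is \emph{critical} if the arcs form angles $2\pi/3$ at $x_0$, are orthogonal to
$\po$ at $x_1,x_2,x_3$, and
\begin{equation}\label{eq:crit}
|\nabla u^-|^2-|\nabla u^+|^2+H=0\qquad\text{on each }\g^j\,.
\end{equation}
\end{definition}

From now on $(u,\g)$ is a critical triple point, so that each $\Om^k$ is a Lipschitz domain.
We fix an open set $U$ with $\g\subset U\subset\Om$, and we set
\begin{gather*}
\ms\bigl((v,K);U\bigr):=\int_{U\setminus K}|\nabla v|^2\dx+\mathcal H^1(K)\,,\\
H^1_U:=\{z\in H^1(\Om\setminus\g):\ z=0\text{ on }(\Om\setminus U)\cup\pdo\}\,.
\end{gather*}
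We call $\Om^k$ \emph{constrained} if $|\Om^k\setminus U|>0$ or if $\partial\Om^k$ meets
$\pdo$. Constants denoted by $C$, or implied by $O(\cdot)$, depend only on these fixed data.

\begin{definition}\label{def:comp}
We denote by $\mathcal L_\delta$ the class of continuous injective maps
$\Phi:\overline\g\to\overline\Om$ such that $\g_\Phi:=\Phi(\g)\subset U$, $\Phi(x_j)\in\po$ for
$j=1,2,3$, and $\|\Phi-\id\|_{W^{1,\infty}(\g)}<\delta$. A function
$v\in H^1(\Om\setminus\g_\Phi)$ is \emph{admissible} if $v=u$ on $(\Om\setminus U)\cup\pdo$.
\end{definition}

\begin{remark}\label{rem:compare}
The class $\mathcal D_\delta(\Om,U)$ of \cite{Cri} consists of the diffeomorphisms of
$\overline\Om$ that fix $(\Om\setminus U)\cup\pdo$ pointwise and satisfy
$\|\Phi-\id\|_{W^{2,\infty}(\g)}<\delta$. Their restrictions to $\overline\g$ belong to
$\mathcal L_\delta$. Three further comments help in comparing the statements. The
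regularity of $\po$ near the $x_j$ is implicit in \cite{Cri}, where $H_{\po}(x_j)$ enters the
stability assumption. Condition \eqref{eq:crit} is the equation $f=0$ that comes from the
first variation \cite[Theorem~4.1]{Cri} and is used in the proofs there; in
\cite[Definition~4.3]{Cri} it is printed with the two traces interchanged. Lastly, the
uniqueness asserted in \cite[Definition~2.6]{Cri} amounts to all three components being
constrained. On an unconstrained component one can add a constant to $u$ at no cost.
\end{remark}


\section{Preliminary results}

\subsection{Geometric preliminaries}
For a vector field $X$ along an oriented $C^2$ arc we write $\alpha:=X\cdot\tau$ and
$\p:=X\cdot\nu$. Then
\begin{equation}\label{eq:frame}
X=(\alpha-i\p)\tau\,,\qquad X'\cdot\tau=\alpha'+H\p\,,\qquad X'\cdot\nu=\p'-H\alpha\,.
\end{equation}
By Taylor's formula, uniformly for $x,y\in\po$ near one of the points $x_j$,
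\begin{equation}\label{eq:chord}
(y-x)\cdot\nu_{\po}(x)=-\tfrac12H_{\po}(x)|y-x|^2+o(|y-x|^2)\,.
\end{equation}

\subsection{Jacobians and traces}
Let $\partial:=\frac12(\partial_1-i\partial_2)$ and $\db:=\frac12(\partial_1+i\partial_2)$.
For real or complex functions set
\[
\{f,g\}:=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g
=2i\,(\db f\,\partial g-\partial f\,\db g)\,.
\]
On a bounded Lipschitz domain $A$, Stokes' formula reads
\begin{equation}\label{eq:stokes}
\int_A\{f,g\}\dx=\int_{\partial A}fg'\ds\qquad
\text{for $f\in H^1(A)$ and $g$ Lipschitz on $\overline A$.}
\end{equation}
For $f,g\in H^1(A)$ the left-hand side vanishes if either function has zero trace. It is
therefore a continuous bilinear form of the two traces in $H^{1/2}(\partial A)$.

We use two standard facts on curves. First, $H^{1/2}\cap L^\infty$ is a Banach algebra, in
which $H^1$ is compactly embedded. Second, on an open arc $\gamma$, let $H^{1/2}_{00}(\gamma)$
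be the space of those $f\in H^{1/2}(\gamma)$ for which
$\int_\gamma |f|^2/\dist(\cdot,\partial\gamma)\ds<\infty$, with its natural norm. Compactly
supported smooth functions of arclength are dense in it and, if $\gamma\subset\partial A$,
extension by zero maps it continuously into $H^{1/2}(\partial A)$
\cite[Chapter~1, Section~11]{LM}.

\subsection{Properties of the function $u$}
Fix a real function $\chi\in C_c^\infty(\R^2)$ equal to $1$ in an open neighborhood $N$ of
$\overline\g$, and let
\[
p:=2\chi\,\partial u=\chi\,(\partial_1u-i\partial_2u)\,.
\]
Since $u$ is harmonic, $p$ is holomorphic in each $\Om^k\cap N$. We take $\supp\chi$ so close
to $\overline\g$ that it misses $\overline{\pdo}$, that it meets $\po$ only within short $C^2$
arcs around the $x_j$, and that the next lemma applies. The lemma is a classical fact (compare
\cite{Gri}), and a short proof is given in the Appendix.

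\begin{lemma}\label{lem:reg}
If $\supp\chi$ is close enough to $\overline\g$, then $p\in W^{1,q}(\Om^k)$ for $2<q<3$, and
$\chi\nabla u$ is tangent to $\partial\Om^k$ away from the corners.
\end{lemma}

The \emph{sides} of $\Om^k$ will be the two arcs $\g^j$ that bound it and the two adjacent
short arcs of $\po$. On each side
\begin{equation}\label{eq:h}
p=h\bar\tau\,,\qquad\text{where }h:=\chi u'\text{ is real.}
\end{equation}
The function $p$ is H\"older continuous on $\overline{\Om^k}$. It vanishes at the three
corners, where $\nabla u$ is parallel to two independent directions. Hence $h$ is bounded and
belongs to $H^{1/2}_{00}$ of each side.

Now let $\p\in H^1(\g^j)$ for $j=1,2,3$. Then $\p\,(u^\pm)'\in H^{1/2}_{00}(\g^j)$, so there is
$b_\p\in H^1(\Om\setminus\g)$ with
\begin{equation}\label{eq:b}
b_\p^\pm=-\p\,(u^\pm)'\quad\text{on }\g\,,\qquad b_\p=0\quad\text{on }\po\,.
\end{equation}
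For $z\in H^1(\Om\setminus\g)$ we set
\begin{equation}\label{eq:L}
L_\p(z):=\int_\Om\{z,b_\p\}\dx
=\bigl\langle(\p\,(u^+)')',z^+\bigr\rangle-\bigl\langle(\p\,(u^-)')',z^-\bigr\rangle\,,
\end{equation}
where the angle brackets denote the duality between $H^{-1/2}$ and $H^{1/2}$ on the arcs of
$\g$. The second equality follows from \eqref{eq:stokes} if $z$ is Lipschitz in each $\Om^k$,
and by density in general.


\section{Second order expansion}\label{sec:exp}

For a Lipschitz vector field $X$ on $\R^2$ put
\[
\|X\|_*:=\|X\|_{L^\infty(\Om)}+\|DX\|_{L^2(\Om)}+\|X'\|_{L^2(\g\cup\po)}
\]
and, along an oriented $C^2$ arc,
\[
I(X):=\p-\alpha\p'+\tfrac12H(\alpha^2-\p^2)\,.
\]
Note that $I(X)$ changes sign when the orientation is reversed.

\begin{theorem}\label{thm:exp}
Let $X$ be a Lipschitz vector field with compact support in $N$ and $\|DX\|_\infty\leq\frac12$,
such that $\Psi:=\id+X$ maps $\Om$ onto itself. Let $v\in H^1(\Om\setminus\Psi(\g))$ be equal to
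$u$ on $(\Om\setminus U)\cup\pdo$, and set
\[
w:=v\circ\Psi-u-X\cdot\nabla u\,,\qquad b:=\im(pX)\,.
\]
Then $w,b\in H^1(\Om\setminus\g)$ and
\begin{equation}\label{eq:exp}
\begin{split}
&\ms\bigl((v,\Psi(\g));U\bigr)-\ms\bigl((u,\g);U\bigr)\\
&\qquad=\int_\Om\bigl(|\nabla w|^2+2\{w,b\}\bigr)\dx
+\frac12\int_\g\bigl(|\p'|^2+H^2\p^2\bigr)\ds+B(X)+R\,,
\end{split}
\end{equation}
where $|R|\leq C\|DX\|_\infty\bigl(\|X\|_*^2+\|\nabla w\|_{L^2(\Om)}^2\bigr)$ and
\[
B(X):=\sum_{j=1}^3(X\cdot\nu_{\po})(x_j)+\int_{\po\cap N}|p|^2I(X)\ds\,.
\]
\end{theorem}

\begin{proof}
Write $Y:=pX=a+ib$, so that $a=X\cdot\nabla u$, and let $z:=v\circ\Psi-u=w+a$. The map $\Psi$ is
bi-Lipschitz, so $z\in H^1(\Om\setminus\g)$, and $z=0$ on $\pdo$. By Lemma~\ref{lem:reg},
\begin{equation}\label{eq:Y}
\|Y\|_{H^1(\Om\setminus\g)}\leq C\|X\|_*\,.
\end{equation}
Since $\nabla v=\nabla u$ a.e.\ in $\Om\setminus U$, we may take both Dirichlet integrals over
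$\Om$.

\smallskip
\emph{Step 1: the Dirichlet integrand.}
Let $P:=2\partial(u+z)$ and $\mu:=\db\Psi/\partial\Psi=\db X/(1+\partial X)$, so that
$|\mu|\leq\frac12$. We have $\det D\Psi=|\partial\Psi|^2(1-|\mu|^2)$, and the chain rule gives
$(2\db v\circ\Psi)\det D\Psi=\partial\Psi\,(\bar P-\mu P)$. Thus
$\int_\Om|\nabla v|^2\dx=\int_\Om e\dx$, with
\[
e:=\frac{|\bar P-\mu P|^2}{1-|\mu|^2}
=|P|^2+\frac{2|\mu P|^2-2\re(\mu P^2)}{1-|\mu|^2}\,.
\]
On the support of $X$ we have $P=p+2\partial z$ with $p$ bounded, and
$\mu=\db X-\partial X\,\db X+O(|DX|^3)$. Therefore
\begin{equation}\label{eq:e}
e=|\nabla u|^2+2\nabla u\cdot\nabla z-2\re(p^2\db X)+e_2
+O\bigl(|DX|^3+|DX||\nabla z|^2\bigr)\,,
\end{equation}
where
\[
e_2:=|\nabla z|^2
+2\re\Bigl[p\,\db X\,\bigl(\overline{p\,\db X}+p\,\partial X-4\partial z\bigr)\Bigr]\,.
\]
The term $2\nabla u\cdot\nabla z$ has integral zero by \eqref{eq:u}. By \eqref{eq:Y}, the integral
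of the error term obeys the bound stated for $R$.

Since $p$ is holomorphic in $\Om^k\cap N$, we have $p\,\db X=\db Y$ and
$\overline{p\,\db X}+p\,\partial X=2\partial a-X\partial p$. Hence
\[
e_2=|\nabla z|^2-4\re\bigl[\db Y\,\partial(2z-a)\bigr]-2\re\bigl(p\,\partial p\,X\db X\bigr)\,.
\]
Now $4\re(\db Y\,\partial f)=\nabla a\cdot\nabla f-\{f,b\}$ for every real $f$, and
$\{p^2,X^2\}=-8i\,p\,\partial p\,X\db X$. We conclude that
\begin{equation}\label{eq:e2}
e_2=|\nabla w|^2+2\{w,b\}+\{a,b\}+\tfrac14\im\{p^2,X^2\}\,.
\end{equation}

\smallskip
\emph{Step 2: integration.}
Let $A=\Om^k$. By \eqref{eq:frame} and \eqref{eq:h}, on the sides of $A$
\[
a+ib=pX=h(\alpha-i\p)\,,\qquad pX'=h\bigl(\alpha'+H\p-i(\p'-H\alpha)\bigr)\,,
\qquad p\nu=-ih\,,
\]
while $X=0$ on the rest of $\partial A$ (corners aside). The divergence theorem, applied to
$p^2\db X=\db(p^2X)$, and \eqref{eq:stokes} give
\begin{align*}
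-2\re\int_Ap^2\db X\dx&=-\re\int_{\partial A}p^2X\nu\ds=\int_{\partial A}h^2\p\ds\,,\\
\frac14\im\int_A\{p^2,X^2\}\dx
&=\frac12\int_{\partial A}h^2\bigl(H(\alpha^2-\p^2)-\alpha\p'-\p\alpha'\bigr)\ds\,,\\
\int_A\{a,b\}\dx&=\frac12\int_{\partial A}h^2(\p\alpha'-\alpha\p')\ds\,.
\end{align*}
To justify the last formula, recall that its left-hand side depends only on the traces
$h\alpha$ and $-h\p$. If $h$ is replaced by a smooth function with compact support in the
sides, this bilinear form equals $\frac12\int_{\partial A}(ab'-ba')\ds$, and the terms with $h'$
cancel. The formula follows by density in $H^{1/2}_{00}$, because $\alpha$ and $\p$ are
Lipschitz on each side.

The three right-hand sides add up to $\int_{\partial A}|p|^2I(X)\ds$. When we sum over $k$, each
$\g^j$ occurs twice: with its own orientation for the trace $u^-$, and with the opposite one
for $u^+$. So \eqref{eq:e}, \eqref{eq:e2} and \eqref{eq:crit} show that, up to a remainder of
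the stated size, $\int_\Om(|\nabla v|^2-|\nabla u|^2)\dx$ equals
\begin{equation}\label{eq:bulk}
\int_\Om\bigl(|\nabla w|^2+2\{w,b\}\bigr)\dx-\int_\g H\,I(X)\ds
+\int_{\po\cap N}|p|^2I(X)\ds\,.
\end{equation}

\smallskip
\emph{Step 3: the length.}
We have $\mathcal H^1(\Psi(\g))=\int_\g|\tau+X'|\ds$ and, by \eqref{eq:frame},
\begin{equation}\label{eq:speed}
|\tau+X'|=1+\alpha'+H\p+\tfrac12(\p'-H\alpha)^2+O(|X'|^3)\,.
\end{equation}
The three tangents at $x_0$ sum to zero, and $\tau=\nu_{\po}$ at $x_1,x_2,x_3$. Hence
$\int_\g\alpha'\ds=\sum_{j=1}^3(X\cdot\nu_{\po})(x_j)$. Adding the change of length to
\eqref{eq:bulk} we obtain \eqref{eq:exp}, since
\[
H\p+\tfrac12(\p'-H\alpha)^2-H\,I(X)=\tfrac12\bigl(|\p'|^2+H^2\p^2\bigr)\,.\qedhere
\]
\end{proof}

We now recall the quadratic form and the notion of stability of
\cite[Definitions~4.6 and~4.12]{Cri}.

\begin{definition}\label{def:stable}
Let $\widetilde H^1(\g)$ be the space of triples $\p=(\p_1,\p_2,\p_3)$ with $\p_j\in H^1(\g^j)$
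and $(\p_1+\p_2+\p_3)(x_0)=0$. For such a $\p$, let $v_\p\in H^1_U$ solve
\begin{equation}\label{eq:vphi}
\int_\Om\nabla v_\p\cdot\nabla z\dx=L_\p(z)\qquad\text{for all }z\in H^1_U\,.
\end{equation}
The \emph{second variation} $Q=\partial^2\ms((u,\g);U)$ is
\[
Q[\p]:=-2\int_\Om|\nabla v_\p|^2\dx+\int_\g\bigl(|\p'|^2+H^2\p^2\bigr)\ds
-\sum_{j=1}^3H_{\po}(x_j)\,\p_j(x_j)^2\,.
\]
The pair $(u,\g)$ is \emph{strictly stable} in $U$ if $Q[\p]>0$ for all
$\p\in\widetilde H^1(\g)\setminus\{0\}$.
\end{definition}

By \eqref{eq:L}, $|L_\p(z)|\leq\|\nabla b_\p\|_{L^2}\|\nabla z\|_{L^2}$. So $v_\p$ exists, and its
gradient is unique, by the Poincar\'e inequality and the Riesz theorem.


\section{The local minimality result}

Let $\gamma_j:[0,\ell_j]\to\overline{\g^j}$ be the arclength parametrization starting at $x_0$.
Given $\Phi\in\mathcal L_\delta$, let $\widetilde\gamma_j$ be the parametrization of
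$\Phi(\overline{\g^j})$ on the same interval that starts at $\Phi(x_0)$ and has constant speed.
We define
\[
X_\Phi(\gamma_j(s)):=\widetilde\gamma_j(s)-\gamma_j(s)\,.
\]
This field is continuous on $\overline\g$ and equals $\Phi-\id$ at $x_0,\dots,x_3$. The map
$\id+X_\Phi$ sends $\g$ onto $\g_\Phi$. In particular, $\|X_\Phi\|_{H^1(\g)}$ controls the
Hausdorff distance between the two sets.

\begin{theorem}\label{thm:main}
Let the critical triple point $(u,\g)$ be strictly stable in $U$. There are $\bar\delta>0$ and
$c>0$ such that
\begin{equation}\label{eq:main}
\ms\bigl((v,\g_\Phi);U\bigr)\geq\ms\bigl((u,\g);U\bigr)+c\,\|X_\Phi\|^2_{H^1(\g)}
\end{equation}
for all $\Phi\in\mathcal L_{\bar\delta}$ and all admissible $v\in H^1(\Om\setminus\g_\Phi)$. If
the two energies are equal, then $\g_\Phi=\g$, $\nabla v=\nabla u$, and $v=u$ on every
constrained component.
\end{theorem}

By Remark~\ref{rem:compare}, this statement contains \cite[Theorem~5.1]{Cri}.

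\subsection{Construction of the deformation}\label{sec:constr}

\begin{proposition}\label{prop:X}
If $\delta$ is small and $\Phi\in\mathcal L_\delta$, then $X_\Phi$ extends to a Lipschitz field
$X$ with compact support in $N$, such that $\id+X$ maps $\Om$ onto itself and
\begin{equation}\label{eq:X}
\|X\|_{W^{1,\infty}(\R^2)}\leq C\delta\,,\qquad\|X\|_*\leq C\|X\cdot\nu\|_{H^1(\g)}\,.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: estimates on $\g$.}
Let $X:=X_\Phi$. The curve $\Phi\circ\gamma_j$ has velocity $\gamma_j'+O(\delta)$, and so speed
$1+O(\delta)$. Hence $\widetilde\gamma_j=\Phi\circ\gamma_j\circ\sigma$, where $\sigma(0)=0$ and
$\sigma'=1+O(\delta)$. As $\gamma_j'$ is Lipschitz,
$\widetilde\gamma_j'=\gamma_j'\circ\sigma+O(\delta)=\gamma_j'+O(\delta)$. Thus
$\|X\|_{W^{1,\infty}(\g)}\leq C\delta$.

Put $M:=\|\p\|_{H^1(\g)}+\delta\|X\|_{H^1(\g)}$. On $\g^j$ the left-hand side of \eqref{eq:speed}
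is constant, so there is a number $c_j$ with
\[
\|\alpha'-c_j\|_{L^2(\g^j)}\leq CM\,.
\]
Moreover $|\alpha|\leq CM$ at both ends of $\g^j$. Indeed, the three normals at $x_0$ span the
plane, so $|X(x_0)|\leq C\|\p\|_{L^\infty(\g)}$; and at $x_j$ we have
$|\alpha|=|X\cdot\nu_{\po}|\leq C|X|^2\leq C\delta|X|$ by \eqref{eq:chord}. Integrating along
$\g^j$ we get $|c_j|\leq CM$, and then $\|\alpha\|_{H^1(\g^j)}\leq CM$. So
$\|X\|_{H^1(\g)}\leq CM$, which for small $\delta$ gives
\begin{equation}\label{eq:tang}
\|X\|_{H^1(\g)}\leq C\|\p\|_{H^1(\g)}\,.
\end{equation}

\smallskip
\emph{Step 2: extension.}
Let $\beta_j:[-\rho,\rho]\to\po$ be arclength parametrizations with $\beta_j(0)=x_j$. Here
$\rho>0$ is fixed so that their images are disjoint and $N$ contains the closed
$2\rho$-neighborhood of $\overline\g$. For small $\delta$ we have $\Phi(x_j)=\beta_j(t_j)$ with
$|t_j|\leq2|X(x_j)|<\rho$. Set
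\[
X(\beta_j(s)):=\beta_j\bigl(s+t_j(1-|s|/\rho)\bigr)-\beta_j(s)\,,
\]
and $X:=0$ on the rest of $\po$. Then $X$ is continuous on $\g\cup\po$, the map $\id+X$ sends
$\po$ onto itself, and $\|X\|_{W^{1,\infty}(\po)}\leq C\max_j|X(x_j)|$.

Next extend $X$ into each of $\Om^1,\Om^2,\Om^3$ and $\R^2\setminus\overline\Om$ by the elementary
Lemma~\ref{lem:ext}. The four extensions agree on common boundaries, so they form a Lipschitz
field with compact support in $N$. By Step~1 this field satisfies \eqref{eq:X}. For small
$\delta$, the map $\id+X$ is thus a bi-Lipschitz homeomorphism of $\R^2$ that preserves $\po$.
It permutes the components of $\R^2\setminus\po$ and, being close to the identity, maps $\Om$
onto itself.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
If $X_\Phi=0$, then $\g_\Phi=\g$, and by \eqref{eq:u} the difference of the energies is
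$\int_\Om|\nabla(v-u)|^2\dx$. So \eqref{eq:main} holds in this case, and the assertion about
equality follows once \eqref{eq:main} is known in general.

Suppose that \eqref{eq:main} fails for every choice of $\bar\delta$ and $c$. Then there are
$\Phi_n\in\mathcal L_{1/n}$, with $X_{\Phi_n}\neq0$, and admissible functions $v_n$ such that
\[
E_n:=\ms\bigl((v_n,\g_{\Phi_n});U\bigr)-\ms\bigl((u,\g);U\bigr)
<\tfrac1n\|X_{\Phi_n}\|^2_{H^1(\g)}\,.
\]
For large $n$ let $X_n$ be given by Proposition~\ref{prop:X}, let $\Psi_n,w_n,b_n,R_n$ be as in
Theorem~\ref{thm:exp}, and let $\p_n:=X_n\cdot\nu$ on $\g$. Define $\e_n>0$ by
\begin{equation}\label{eq:norm}
\e_n^2:=\|\p_n\|^2_{H^1(\g)}+\|\nabla w_n\|^2_{L^2(\Om)}\,.
\end{equation}
A hat will denote division by $\e_n$. By \eqref{eq:X},
\begin{equation}\label{eq:small}
\|\hat X_n\|_*\leq C\,,\qquad\|X_n\|^2_{L^\infty(\Om)}\leq\frac Cn\,\e_n\,,\qquad
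|R_n|\leq\frac Cn\,\e_n^2\,,\qquad E_n\leq\frac Cn\,\e_n^2\,.
\end{equation}
Passing to a subsequence, $\hat X_n$ converges on $\g\cup\po$, uniformly and weakly in $H^1$, to
a field $X$. Let $\p:=X\cdot\nu$ on $\g$. The normals at $x_0$ sum to zero, so
$\p\in\widetilde H^1(\g)$. By the Poincar\'e inequality we may also assume that
$\hat w_n-m_n\rightharpoonup w$ in $H^1(\Om\setminus\g)$, where $m_n$ is constant on each $\Om^k$.

\smallskip
\emph{Step 1: we may take $w\in H^1_U$.}
Let $K\subset\Om^k\setminus U$ be compact and let $K_n:=\Psi_n^{-1}(K)$. Since $v_n=u$ on $K$ and
$u$ is smooth near $K$, for large $n$ we have, uniformly on $K_n$,
\[
w_n=u\circ\Psi_n-u-X_n\cdot\nabla u=O_K(|X_n|^2)=o(\e_n)\,.
\]
The sets $K_n$ lie in shrinking neighborhoods of $K$ and $|K_n|\to|K|$, so
$|K\setminus K_n|\to0$. Hence $\hat w_n\to0$ in measure on $\Om\setminus U$. Also $\hat w_n=0$
on $\pdo$. Since $\hat w_n-m_n$ converges in $L^2(\Om^k)$ and in $L^2(\partial\Om^k)$, on a
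constrained component the constants $m_n$ converge. There we may take $m_n=0$, and then $w$
vanishes where required. On the other components, membership in $H^1_U$ imposes no condition.

\smallskip
\emph{Step 2: the boundary term.}
On $\po\cap N$ let $\eta_n:=X_n\cdot\nu_{\po}$, and let $\alpha_n$ be the component of $X_n$
tangent to $\po$. Since $\Psi_n$ preserves $\po$, \eqref{eq:chord} and \eqref{eq:small} give,
uniformly,
\begin{equation}\label{eq:eta}
\eta_n=-\tfrac12H_{\po}|X_n|^2+o(\e_n^2)\,,\qquad\hat\eta_n\to0\,.
\end{equation}
In particular $X$ is tangent to $\po$, and so $|X(x_j)|=|\p_j(x_j)|$ for $j=1,2,3$. Moreover
\[
I(X_n)=\eta_n+\tfrac12H_{\po}|X_n|^2-H_{\po}\eta_n^2-\alpha_n\eta_n'
=-\alpha_n\eta_n'+o(\e_n^2)\quad\text{on }\po\cap N\,.
\]
Here $\hat\alpha_n$ converges uniformly, while $\hat\eta_n'$ is bounded in $L^2$ and hence tends
weakly to $0$. The integral in $B(X_n)$ is therefore $o(\e_n^2)$, and by \eqref{eq:eta}
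\[
\frac{B(X_n)}{\e_n^2}\longrightarrow-\frac12\sum_{j=1}^3H_{\po}(x_j)\,\p_j(x_j)^2\,.
\]

\smallskip
\emph{Step 3: the mixed term.}
On $\partial\Om^k$ the function $p$ belongs to the algebra $H^{1/2}\cap L^\infty$, in which
$\hat X_n\to X$ strongly. So the traces of $\hat b_n$ converge in $H^{1/2}(\partial\Om^k)$ to
$\im(pX)=-h\,X\cdot\nu$. As $X$ is tangent to $\po$, this is the trace \eqref{eq:b} of $b_\p$.
Using also Step~1 and \eqref{eq:vphi}, we get
\[
\int_\Om\{\hat w_n,\hat b_n\}\dx\longrightarrow\int_\Om\{w,b_\p\}\dx=L_\p(w)
=\int_\Om\nabla v_\p\cdot\nabla w\dx\,.
\]

\smallskip
\emph{Step 4: conclusion.}
Divide \eqref{eq:exp} by $\e_n^2$, insert the limits of Steps~2 and~3, and complete the squares.
Since $\nabla\hat w_n\rightharpoonup\nabla w$ and $\hat\p_n'\rightharpoonup\p'$ in $L^2$, and
$\hat\p_n\to\p$ uniformly, we find
\[
\frac{E_n}{\e_n^2}=\frac12Q[\p]+\|\nabla\hat w_n+\nabla v_\p\|^2_{L^2(\Om)}
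+\frac12\|\hat\p_n'-\p'\|^2_{L^2(\g)}+o(1)\,.
\]
The left-hand side is at most $C/n$. Hence $Q[\p]\leq0$, and strict stability forces $\p=0$, so
that $\nabla v_\p=0$. The same identity now shows that $\nabla\hat w_n\to0$ in $L^2(\Om)$ and
$\hat\p_n\to0$ in $H^1(\g)$. This contradicts \eqref{eq:norm}.
\end{proof}


\section{Appendix}

For completeness we prove the two standard facts used above.

\subsection{Regularity at the corners}
We rely on the local estimate for the Dirichlet problem
\cite[Theorems~8.12 and~9.13, Lemma~9.16]{GT}. Let $\psi\in H^1(D)$ be harmonic in a bounded
domain $D$, with zero trace on a relatively open $C^2$ portion $T$ of $\partial D$. Then, for
$D'\Subset D\cup T$ and $2\leq q<\infty$, we have $\psi\in W^{2,q}(D')$ and
\begin{equation}\label{eq:GT}
\|\psi\|_{W^{2,q}(D')}\leq C\|\psi\|_{L^q(D)}\,.
\end{equation}
Here $C$ depends only on $q$, the diameter of $D$, the $C^2$ character of $T$, and
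$\dist(D',\partial D\setminus T)$.

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
By compactness it suffices to work near a point $y\in\overline\g\cap\partial\Om^k$. For small
$\rho$, the set $D:=\Om^k\cap B_\rho(y)$ is a simply connected Lipschitz domain, and
$T:=\partial\Om^k\cap B_\rho(y)$ is an arc disjoint from $\pdo$, of class $C^2$ except possibly at
$y$. Let $\psi\in H^1(D)$ be a harmonic conjugate of $u$. For $\zeta\in C_c^\infty(B_\rho(y))$,
\eqref{eq:u} and \eqref{eq:stokes} give
\[
0=\int_D\nabla u\cdot\nabla\zeta\dx=\int_D\{\zeta,\psi\}\dx=-\int_T\psi\,\zeta'\ds\,.
\]
So $\psi$ is constant on $T$, say $\psi=0$. As $\nabla u$ is $\nabla\psi$ rotated by a right angle,
both assertions follow if $\psi\in W^{2,q}$ near $y$. When $y$ is not a corner, this is
\eqref{eq:GT}.

At a corner the opening is $2\pi/3$ or $\pi/2$. For small $\rho$, then, $D$ lies in a sector
$\{|\vartheta|\leq\vartheta_0\}$ with $\vartheta_0<3\pi/8$, in suitable polar coordinates
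$(r,\vartheta)$ centered at $y$. On this sector the harmonic function
$r^{4/3}\cos(4\vartheta/3)$ is comparable to $r^{4/3}$. By \eqref{eq:GT}, $\psi$ is bounded on
$D\cap\partial B_{\rho/2}(y)$, so the weak maximum principle gives $|\psi|\leq Cr^{4/3}$ in
$D\cap B_{\rho/2}(y)$. We apply \eqref{eq:GT} to $D\cap\{t/2<r<4t\}$ dilated by $1/t$. The constant
is uniform as $t\to0$, because the dilated sides converge to segments in $C^2$. We obtain
\[
\int_{D\cap\{t<r<2t\}}|D^2\psi|^q\dx\leq C_q\,t^{2-2q/3}\,,
\]
which is summable over small dyadic values of $t$ when $q<3$.
\end{proof}

\subsection{An extension result}

\begin{lemma}\label{lem:ext}
Let $A\subset\R^2$ be an open set with compact Lipschitz boundary, and let $\rho>0$. Every
Lipschitz function $f$ on $\partial A$ has a Lipschitz extension $F$ to $\R^2$, supported within
distance $\rho$ of $\supp f$, such that $\|F\|_\infty\leq\|f\|_\infty$ and
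\[
\|F\|_{W^{1,q}(\R^2)}\leq C(A,\rho)\,\|f\|_{W^{1,q}(\partial A)}\qquad\text{for }q=2,\infty\,.
\]
\end{lemma}

\begin{proof}
Cover $\partial A$ by finitely many open rectangles $V_l$ of diameter less than $\rho$, in each of
which $\partial A$ is a Lipschitz graph over the base. Let $\pi_l$ be the projection of $V_l$ onto
this graph in the direction orthogonal to the base. Choose nonnegative
$\zeta_l\in C_c^\infty(V_l)$ whose sum is at most $1$, and equal to $1$ on $\partial A$. Then
$F:=\sum_l\zeta_l\,(f\circ\pi_l)$ has the required properties, by the chain rule and Fubini's
theorem.
\end{proof}


\end{document}
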